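# Net Chirality Prevents Localization on the Surface of a Bulk Quantum Hall Sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surface of a layered integer quantum Hall sample is known to be metallic along the field when all its edge channels move in one direction. We show that an excess of one direction over the other is enough. For a random-phase network with counter-propagating channels, arbitrary backscattering and any nonzero tunneling, we prove an explicit positive lower bound on the z-axis conductivity, independent of the number of layers. The proof rests on an exact renewal structure which retains all interference. For weak tunneling we derive Ohm's law and the Einstein relation, and show that the surface is an insulator when the two directions are balanced.

---

Two-dimensional (2d) electrons localize through interference among paths that return to the same scatterers [1]. A conductivity far below $e^2/h$ therefore normally signals an insulator.

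The surface sheath of a stack of quantum Hall layers is an exception. Chalker and Dohmen [2] and Balents and Fisher [3] found it to be ballistic along the edges (x) and diffusive along the field (z). The diffusion propagator is known exactly [4,5], finite samples have been analyzed by supersymmetry [6], and the surface conduction has been measured [7]. In all these theories every channel moves the same way. On an unbounded surface an electron then never returns to a scatterer.

Real edges need not be so simple. Reconstruction adds pairs of counter-propagating channels [8], which restore backscattering and closed paths. An imbalance between the two directions is known to protect transport *along the edge* [9], and related index and anomaly arguments yield extended states in other networks [10]. These arguments do not bound the z-axis conductivity, since they apply equally to uncoupled layers. Indeed, in other symmetry classes a directional topological index produces a phase that is extended along one axis and localized along the others [11].

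Here we exclude such a phase for the sheath. The net chirality alone keeps it conducting along z, however strong the backscattering. When the tunneling per scattering length is small, which is the strong-disorder regime where Ref. [3] raised the possibility of transverse localization, we also obtain the exact long-distance form of the transport.

We describe non-interacting electrons by a square lattice of cells $(x,z)$. Horizontal neighbors are joined by $n_+$ right-moving and $n_-$ left-moving links, and vertical neighbors by $m$ links in each direction. Set $\nu=n_+-n_-$ and $n=n_++n_-$. The cells have independent unitary scattering matrices $s$, with a common but arbitrary distribution. Each link $e$ carries an independent phase factor $\theta_e$, uniform on the unit circle. The directed network of Ref. [2] has $n_+=1$, $n_-=0$.

Inject an electron into the slab $1\le x\le X$ from the left, in channel $a$ of layer 0. Let $W_X^{ba}(z)$ be the mean probability that it leaves on the right in channel $b$ of layer $z$, and put $W_X=\sum_{a,b}W_X^{ba}$. We assume that a single column mixes the right-moving channels and couples the layers:

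$$W_1^{ba}(0)\ge p_0\ \text{ for all }a,b,\qquad W_1^{11}(1)\ge p,\qquad 0<p\le p_0. \tag{1}$$

Let $G(L)$ be the z-axis Landauer conductance of $L$ layers, in units of $e^2/h$ and per unit circumference, for large circumference. The sheet conductivity is $LG(L)$. There are three results.

**(I)** *If $\nu\ge1$ and (1) holds, then for all $X,L\ge1$,*

$$\sum_zW_X(z)\ge\nu,\qquad \max_zW_X(z)\le\frac{A}{\sqrt X},\qquad A^2=\frac{2}{\nu p_0^6p}, \tag{2}$$

$$LG(L)\ge\frac{\nu^5p_0^6\,p}{1536\,n}. \tag{3}$$

To describe weak tunneling, take $s=V(s_0\oplus1)$. The identity reflects the $m$ channels arriving from below, the random unitary $s_0$ acts on the other channels, and $V$ is a fixed unitary with $\|V-1\|\le t$. At $t=0$ the layers decouple. Assume that one cell of an isolated layer reflects each left-mover into each right-mover with mean probability at least $p_b>0$. There is then a $t_0>0$, depending only on the distribution of $s_0$, with the following properties.

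**(II)** *If $t<t_0$, $\nu\ge1$ and (1) holds, there is a constant $0<D<\infty$ such that, uniformly in $z$,*

$$W_X(z)=\frac{\nu\,e^{-z^2/4DX}}{\sqrt{4\pi DX}}+o(X^{-1/2}),\qquad \lim_{L\to\infty}LG(L)=\nu D. \tag{4}$$

**(III)** *If $t<t_0$ and $\nu=0$, then $G(L)$ decays exponentially in $L$.*

The starting point is a representation of mean probabilities by positive weights. A path is a sequence of consecutive links, and its amplitude is the product of the elements of $s$ met on the way. Its *pattern* $\gamma$ records the first link, the last link, and the number of times each link is used. Define

$$w(\gamma)=\overline{\Big|\sum_{\text{paths with pattern }\gamma}\text{amplitude}\Big|^2}, \tag{5}$$

where the bar denotes the disorder average. This grouping of paths is familiar from quantum graphs [12]. A pattern of a region $\Lambda$ starts on a link entering $\Lambda$, visits only cells of $\Lambda$, and ends on a link leaving it.

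The scattering matrix $S$ of a finite region is analytic and contractive when the internal $\theta_e$ lie in the open unit disk. It is almost surely unitary when they lie on the circle. Its Taylor series is the sum over paths, so Parseval's identity gives

$$\overline{|S_{e'e}|^2}=\sum_{\gamma\text{ of }\Lambda,\ e\to e'}w(\gamma). \tag{6}$$

The weights do not depend on $\Lambda$, and infinite regions are defined by monotone limits. Unitarity gives two *sum rules*: the patterns with a given first link, or with a given last link, have total weight one in a finite region and at most one in an infinite region.

Subtracting sum rules gives a *comparison rule*. Let $\Lambda'\subset\Lambda$ be finite, and fix a link entering both. The patterns of $\Lambda$ from this link that visit cells outside $\Lambda'$ weigh no more than the patterns of $\Lambda'$ that exit into $\Lambda\setminus\Lambda'$.

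Let $T_X=\sum_zW_X(z)$. Let $R_X$ be the reflection of the slab from the left, and $T'_X$ its right-to-left transmission, both per layer. In a rectangle of length $X$ and height $H$, the top and bottom carry only $2mX$ links each way. Apply the sum rules to its left side, divide by $H$, and let $H\to\infty$. This gives

$$T_X+R_X=n_+,\qquad T'_X+R_X=n_-,\qquad T_X=\nu+T'_X\ge\nu. \tag{7}$$

Together with the same count on the right side, it also shows that both sum rules are exact in slabs.

Similarly, $G(L)$ is the weight per column of the patterns crossing the strip $1\le z\le L$, and is the same upward and downward. It is also the almost sure limit for a single cylinder. Indeed, cutting $k$ links changes $S$ by rank at most $k$, and hence changes the conductance by at most $k$. Cutting the cylinder into long independent rectangles costs at most $nL$ per cut, and the law of large numbers applies.

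The renewal structure now follows. Call the horizontal links between columns $j$ and $j+1$ *slice* $j$. A *cut* of a pattern is a slice that it crosses exactly once, rightward, on a link other than its first or last. Every path with that pattern splits at the same link, into two parts whose patterns are fixed. The two parts use disjoint cells and can be chosen independently. Thus

$$w(\gamma)=w(\gamma_{\rm left})\,w(\gamma_{\rm right}). \tag{8}$$

All interference is confined between cuts. A cut through channel 1 will be called a *renewal*, and a pattern crossing a slab from left to right a *bridge*.

Let $f(\xi,\zeta)$ be the weight of renewal-free bridges from channel 1 to channel 1, with length $\xi$ and vertical displacement $\zeta$. By (8), $u(X,z)=W_X^{11}(z)$ obeys

$$u=f+f*f+f*f*f+\cdots. \tag{9}$$

Such decompositions are standard for self-avoiding walks [13] and walks in random environments [14]. Here the chirality forces the renewals to have positive density.

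To see this, attach a bridge of length one at each end of an arbitrary bridge. By (1) and (8),

$$u(X+2,z)\ge p_0^2\,W_X(z). \tag{10}$$

Hence $\nu p_0^2\le\sum_zu(X,z)\le1$ for $X\ge3$. With $\hat f(y)=\sum f(\xi,\zeta)y^\xi$ and $0<y<1$, Eq. (9) gives

$$\frac{\nu p_0^2\,y^3}{1-y}\le\frac1{1-\hat f(y)}\le\frac1{1-y}.$$

Letting $y\to1$ shows that $f$ is a probability distribution with finite mean length:

$$\sum f=1,\qquad \mu=\langle\xi\rangle\le\frac1{\nu p_0^2}. \tag{11}$$

Angular brackets denote averages over $f$. Thus $u(X,z)$ is exactly the probability that a directed random walk with independent steps visits $(X,z)$.

Both $f(1,0)$ and $f(1,1)$ are at least $p$. We may therefore generate the walk by marking each step with probability $2p$, and letting a fair coin choose between these two values at each marked step. Suppose the walk visits slice $X$ after $M$ marked steps. Given everything except the coins, any particular height has probability at most $(M+1)^{-1/2}$.

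By Wald's identity, the $k$-th marked step ends at mean position $k\mu/2p$. By Markov's inequality, the probability of visiting slice $X$ with $M+1\le k$ is at most $k\mu/2pX$. Therefore

$$u(X,z)\le\int_0^\infty\!dv\,\min\Big(1,\frac{\mu}{2pXv^2}\Big)=\sqrt{\frac{2\mu}{pX}}.$$

With (7), (10) and (11), this proves (2).

To pass from spreading to conductance, take an $X\times H$ rectangle with $H\ge L$, and write $[\,\cdot\to\cdot\,]$ for the total weight between two sides. A bridge of displacement $z$ ends outside the layers $1,\dots,H$ for $\min(|z|,H)$ of these starting layers. By comparison with the slab,

$$\sum_z\min(|z|,H)\,W_X(z)\le[\text{left}\to\text{bottom}]+[\text{left}\to\text{top}].$$

The sum rule for last links bounds the first term on the right by $mX-[\text{bottom}\to\text{bottom}]$. Keeping only the lowest $L$ layers can only decrease $[\text{bottom}\to\text{bottom}]$. In that smaller rectangle, a weight $mX$ enters from the bottom. At most $XG(L)$ of it leaves through the top, and at most $nL$ through the sides. Hence $[\text{left}\to\text{bottom}]\le XG(L)+nL$. The second term obeys the same bound, and letting $H\to\infty$ gives

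$$\sum_z|z|\,W_X(z)\le2XG(L)+2nL. \tag{12}$$

A density bounded by $h$, with mass at least $\nu$, has first absolute moment at least $\nu^2/4h$. Spreading each $W_X(z)$ over the unit interval centered at $z$ and using (2), we find that the left side of (12) is at least $\nu^2\sqrt X/4A-n/4$. Thus

$$2XG(L)\ge\frac{\nu^2\sqrt X}{4A}-3nL.$$

Put $X_0=(24AnL/\nu^2)^2$, which exceeds one because $p_0\le1/\nu$. Choosing $X=\lceil X_0\rceil$ gives $G(L)\ge3nL/4X_0$. This is (3), and (I) is proved.

With localization excluded, we turn to weak tunneling, where the size of the steps can be controlled. Below, $c$ and $C$ are positive constants that may change from line to line. The estimate we need concerns two boundary links of any region, with $e'$ displaced from $e$ by $(\Delta x,\Delta z)$:

$$\overline{|S_{e'e}|^2}\le Ce^{-c(|\Delta x|+|\Delta z|)}\qquad\text{if }\Delta x\le|\Delta z|. \tag{13}$$

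We prove it by a directional form of the fractional moment method [15].

Take first an isolated layer of $\ell$ cells, with rightward and leftward transmission matrices $\mathbf t$ and $\mathbf t'$. Put $\tau_\ell=\overline{\mathrm{tr}\,\mathbf t'\mathbf t'^\dagger}$. Adding a cell on the left increases the reflection from the right by $\tau_\ell-\tau_{\ell+1}$. Keeping only the new patterns that cross the new junction exactly twice gives

$$\tau_\ell-\tau_{\ell+1}\ge p_b\,\overline{(\mathrm{tr}\,\mathbf t^\dagger\mathbf t)(\mathrm{tr}\,\mathbf t'\mathbf t'^\dagger)}\ge p_b\tau_\ell^2,$$

because the two traces differ by $\nu\ge0$. Hence $\tau_\ell\to0$.

For the coupled layers, let $U(e',e)=s_{e'e}\theta_e$ when $e$ enters a cell and $e'$ leaves it. For a finite set $\mathcal A$ of links, let $\Gamma_{\mathcal A}=(1-U|_{\mathcal A})^{-1}$. Two facts hold with an absolute constant $K_0\ge1$.

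(a) For $0<r\le3/4$, the average of $|\Gamma_{\mathcal A}(e',e)|^r$ over $\theta_e$ and $\theta_{e'}$ is at most $K_0$. Indeed, the restriction of $\Gamma_{\mathcal A}$ to these links is $(1-J\Theta)^{-1}$, with $J$ a contraction and $\Theta$ the diagonal matrix of their phases. Multiply $\Theta$ by a variable in the unit disk. The resulting matrix has positive real part and equals one at the origin, so Kolmogorov's inequality and polarization give the bound.

(b) For averages over any single phase, each matrix element obeys $(\overline{|\Gamma|^{3/4}})^{1/3}\le K_0\overline{|\Gamma|^{1/4}}$. Indeed, it has the form $(a_0+a_1\theta)/(1-\kappa\theta)$, where the return amplitude $\kappa$ has modulus at most one. Both sides are comparable to $(|a_0|+|a_1|)^{1/4}$.

Divide the links into blocks. Block $(i,z)$ contains the links entering the cells $(x,z)$, $i\ell<x\le(i+1)\ell$, horizontally or from above, and the links leaving these cells upward. The columns of $U$ belonging to different blocks are independent. From a block, $U$ leads to the left, to the right, or to one of four blocks in other layers. The matrix elements of the last kind are at most $t$.

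For $e$ in a block $Q$ and $e_*$ outside it, the resolvent identity reads

$$\Gamma_{\mathcal A}(e_*,e)=\sum_{e''\in\mathcal A\setminus Q}\Gamma_{\mathcal A\setminus Q}(e_*,e'')\,Y(e''),\qquad Y(e'')=\sum_{e'\in\mathcal A\cap Q}U(e'',e')\,\Gamma_{\mathcal A}(e',e). \tag{14}$$

Take the power $1/4$ term by term and average over the variables of $Q$, on which $\Gamma_{\mathcal A\setminus Q}$ does not depend. Iterating bounds $\overline{|\Gamma_{\mathcal A}|^{1/4}}$ by $K_0$ times a sum over self-avoiding sequences of blocks. By (a), a horizontal move contributes a factor at most $K=(n+2m)^2K_0$, independent of $\ell$. A change of layer contributes at most $2\ell Kt^{1/4}$.

A left move that follows a left move is also small. In this case $e$ enters $Q$ at its right end, and the block to the right has already been removed from $\mathcal A$. Define $Y_0$ like $Y$, but with $\Gamma_{\mathcal A\cap Q}$ in place of $\Gamma_{\mathcal A}$. Then

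$$Y(e'')=Y_0(e'')+\sum_{e'\in\mathcal A\cap Q}\ \sum_{h\in\mathcal A\setminus Q}U(e'',e')\,\Gamma_{\mathcal A}(e',h)\,Y_0(h).$$

Insert this in (14), and average each term over $\theta_h$ as well. Hölder's inequality with three equal exponents, followed by (a) and (b), bounds the factor for this move by

$$K'\sum_h\Big(\overline{|Y_0(h)|^{3/4}}\Big)^{1/3},$$

where $K'$ depends only on $n$ and $m$. Links $h$ in other layers contribute $O(\ell t^{1/4})$. There are at most $n$ other links $h$, all in the block to the left. For these $|Y_0|\le1$, and as $t\to0$ the amplitude $Y_0$ tends almost surely to its value in an isolated layer. The mean square of that value is at most $\tau_\ell$, since deleting links only deletes patterns.

Choose $\ell$ large and then $t_0$ small. Repeated left moves and changes of layer then both have factors at most $\delta$, where we fix $36K^2\sqrt\delta=1/(12K)$.

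A left move cannot follow a right move, by self-avoidance. So if a sequence has $k$ moves other than right moves, at least $(k-1)/2$ of them carry the factor $\delta$. If its net displacement is $(\Delta i,\Delta z)$, it has at most $\Delta i+2k$ moves, and $k\ge k_0=\max(-\Delta i,|\Delta z|)$. Hence

$$\overline{|\Gamma_{\mathcal A}|^{1/4}}\le C\sum_{k\ge k_0}(6K)^{\Delta i+2k}\delta^{k/2}\le C\,(6K)^{\Delta i}(12K)^{-k_0}.$$

For $\Delta i\le|\Delta z|$, this is at most $C\,2^{-\max(|\Delta i|,|\Delta z|)}$. Apart from direct scattering in one cell, an element of $S$ is a bounded combination of boundedly many elements of $\Gamma$. Since $|S_{e'e}|^2\le|S_{e'e}|^{1/4}$, Eq. (13) follows.

When $\nu=0$, an isolated layer transmits equally in both directions, so repeated right moves also carry the factor $\delta$. At least $(N-1)/2$ of any $N$ moves are then small, and (13) holds in every direction. Summing over the links at the top of a strip proves (III).

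Now let $\nu\ge1$. We next show that large renewal-free patterns are exponentially rare. Let $\Sigma$ be the half-plane $x\ge1$, the strip $1\le z\le L$, or their intersection. Fix a starting link that enters $\Sigma$ in column 1. Let $P_j$ be the weight of the patterns of $\Sigma\cap\{x\le j\}$ that end on slice $j$. Let $E_j$ be the weight of the patterns of $\Sigma$ whose rightmost column is $j$. By (13), no weight escapes to infinity in $\Sigma\cap\{x\le j\}$, so

$$P_{j-1}-P_j=E_j,\qquad P_0=1.$$

For a right-moving link $e$ on slice $i$, the same rule in $\Sigma\cap\{x>i\}$ reads $P^e_{k-1}-P^e_k=E^e_k+d^e_k$. Here $k$ is measured from slice $i$, and we have separated the weight $d^e_k$ that returns to this slice from the weight $E^e_k$ that leaves $\Sigma$.

Let $I_j=\sum_eI_j(e)$ and $N_j$ be the cut-free parts of $P_j$ and $E_j$, with $e$ the last link. Splitting at the first cut gives

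$$P_j=\sum_{i\le j}\sum_eI_i(e)P^e_{j-i},\qquad E_j=N_j+\sum_{i<j}\sum_eI_i(e)E^e_{j-i}.$$

Substitution in the sum rule yields

$$I_j+N_j=\sum_{i<j}\sum_eI_i(e)\,d^e_{j-i}\quad(j\ge2),\qquad I_1+N_1=1. \tag{15}$$

By (7) and (13), $d^e_k\le T'_{k-1}-T'_k\le Ce^{-ck}$, with $T'_0=n_-$. Every right-moving channel crosses every slab with probability at least $\nu p_0$, by (1), (7) and (8). Thus $\sum_kd^e_k\le1-\nu p_0$. There is consequently a $y>1$ for which $\sum_kd^e_ky^k\le1-\nu p_0/2$ for all $e$. Applying this to partial sums of (15) gives

$$\sum_j(I_j+N_j)\,y^j\le\frac{2y}{\nu p_0}.$$

This controls the extent to the right. Patterns with $j\le H$ that extend more than $H$ to the left or vertically have weight at most $Ce^{-cH}$, by comparison and (13). Cut-free patterns of diameter above $H$ therefore have weight at most $Ce^{-cH}$, uniformly in $L$ and the starting link.

The same bound holds for renewal-free patterns. Indeed, the total weights of cut-free bridges between right-moving channels form a matrix with positive entries. Its spectral radius is at most one, since $T_X$ is bounded. By the Perron–Frobenius theorem, deleting channel 1 makes the radius strictly less than one. It remains so when each bridge is weighted by $e^{c\,\mathrm{diameter}}$ with small $c$. The weighted sum over chains of cuts through the other channels therefore converges.

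Splitting a bridge at its renewals now gives

$$\sum_{X,z}y^Xe^{ikz}W_X(z)=\frac{\alpha(y,k)\,\beta(y,k)}{1-\langle y^\xi e^{ik\zeta}\rangle}+\chi(y,k). \tag{16}$$

The factor $\alpha$ describes the piece before channel 1 is first reached at a cut or endpoint, and includes the empty piece. The factor $\beta$ describes the corresponding final piece, and $\chi$ the remainder. All these series, and the one in the denominator, converge in a disk $|y|<y_0$ with $y_0>1$.

For $|y|\le1$ and $k\in[-\pi,\pi]$, the denominator vanishes only at $y=1$, $k=0$, because $f(1,0)$ and $f(1,1)$ are positive. This zero is simple. As $X\to\infty$, the weight of bridges ending on a given channel-1 link therefore tends to $\rho_\infty=\alpha(1,0)/\mu$. The weight of those starting on it tends to $\eta_\infty=\beta(1,0)/\mu$. Since $T_X\to\nu$,

$$\mu\,\rho_\infty\eta_\infty=\nu. \tag{17}$$

We show below that $\langle\zeta\rangle=0$. For small $k$, the pole of (16) then lies at $\ln y=Dk^2+O(k^3)$, where

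$$D=\frac{\langle\zeta^2\rangle}{2\mu},\qquad \frac{\nu p_0^2p}{2}\le D<\infty. \tag{18}$$

Other values of $k$ contribute exponentially little. Taking the residue and inverting the Fourier transform gives the first half of (4).

It remains to calculate $G(L)$. Take a channel-1 link in layer $z$ of the strip. Let $\rho_b(z)$ and $\rho_t(z)$ be the weights of patterns that reach it from the bottom and top leads, staying to the left of its slice. Let $\eta(z)$ be the weight of patterns that go from it to either lead, staying to the right. Each is at most one. At distances of order $L$ from both leads,

$$\rho_b+\rho_t=\rho_\infty+O(e^{-cL}),\qquad\eta=\eta_\infty+O(e^{-cL}). \tag{19}$$

To check this, note that bridges confined to the strip have weight at most $LA/\sqrt X\to0$ per link. The sum rules therefore express each left side as one minus a reflection weight in a half-strip. The limits $\rho_\infty$ and $\eta_\infty$ are given by the same expressions in a half-plane. The difference comes from reflected patterns of height of order $L$. These are exponentially rare, by the cut-free bound in the right half-plane, and by comparison and (13) in the left half-plane.

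Let $\Phi(z)=\varphi(z/L)$, where $\varphi$ is smooth, vanishes below $\epsilon$, and equals one above $1-\epsilon$. Sum the change of $\Phi$ over all patterns that enter from the bottom in a given column. The result is $G(L)$.

Now split each pattern at its renewals, and add the changes piece by piece. A piece that touches a lead contributes only if its height is of order $L$, so such pieces contribute $O(e^{-cL})$. By (8) and translation invariance, an interior step from $z$ to $z'$ occurs with its own weight times $\rho_b(z)\eta(z')$. Steps that change $\Phi$ and have diameter below $\epsilon L/4$ lie well inside the strip, and larger steps are exponentially rare. Using (19),

$$G(L)=\eta_\infty\sum_{z=1}^L\rho_b(z)\,\big\langle\Phi(z+\zeta)-\Phi(z)\big\rangle+O(e^{-cL}). \tag{20}$$

With $\rho_t$ in place of $\rho_b$, the same expression gives $-G(L)$. Adding the two and letting $L\to\infty$ yields $\rho_\infty\eta_\infty\langle\zeta\rangle=0$, as claimed above. Expanding (20) then gives

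$$LG(L)=\frac{\eta_\infty\langle\zeta^2\rangle}{2L}\sum_z\rho_b(z)\,\varphi''(z/L)+O(1/L). \tag{21}$$

We need $\rho_b$ only near the leads. A non-degenerate random walk with zero mean and finite variance, killed on leaving $[1,L]$, satisfies two standard estimates [16]. Started at distance $j$ from one end, it passes the middle with probability at most $Cj/L$. From any starting point, its mean number of visits to $z$ is at most $Cz$.

The weight for a first renewal at distance $j$ from the starting lead is at most $Ce^{-cj}$. The later steps are dominated by those of the killed walk. Hence $\rho_t(z)\le Cz/L$ for $z\le L/4$, and likewise $\rho_b(z)\le C(L+1-z)/L$ for $z\ge3L/4$.

Choose $\varphi$ convex on $[\epsilon,2\epsilon]$, linear on $[2\epsilon,1-2\epsilon]$, and concave on $[1-2\epsilon,1-\epsilon]$. Its slope in the middle is $1+O(\epsilon)$. On the first interval $\rho_b=\rho_\infty+O(\epsilon)$, and on the last $\rho_b=O(\epsilon)$. Letting $L\to\infty$ and then $\epsilon\to0$ in (21), we obtain

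$$\lim_{L\to\infty}LG(L)=\tfrac12\rho_\infty\eta_\infty\langle\zeta^2\rangle=\nu D,$$

by (17) and (18). This completes the proof of (II).

We close with the physical content of these results and their limits. With layer spacing $a$ and cell length $b$, Eq. (4) gives

$$\sigma_{zz}=\frac{e^2}{h}\,\frac{a}{b}\,\nu D.$$

This is an Einstein relation, with the net number of channels in the role of the density of states. The propagator keeps the long-wavelength form $(-ip_x+Dp_z^2)^{-1}$ found in Ref. [3], although paths may now return any number of times.

A metallic surface conductivity far below $e^2/h$ therefore does not imply that the edges are unreconstructed. At arbitrarily weak tunneling, layers with two right-movers and one left-mover form a metal, while layers with one of each form an insulator. A cell may also contain any finite network compatible with (1), so the bound (3) allows for bulk states at the Fermi energy within a finite depth of the surface.

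The results concern non-interacting electrons with uniformly random link phases, and the circumference is taken large before the height. They do not conflict with quasi-one-dimensional localization on a very tall cylinder [2,6]. At strong tunneling we have proved that the conductivity stays bounded away from zero, but not that it tends to a finite limit. Weak tunneling entered the proof of (II) only through (13), so extending that one estimate would establish Ohm's law at every coupling.

---

[1] E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[2] J. T. Chalker and A. Dohmen, Phys. Rev. Lett. **75**, 4496 (1995).

[3] L. Balents and M. P. A. Fisher, Phys. Rev. Lett. **76**, 2782 (1996).

[4] L. Saul, M. Kardar and N. Read, Phys. Rev. A **45**, 8859 (1992).

[5] H. Mathur, Phys. Rev. Lett. **78**, 2429 (1997); L. Balents, M. P. A. Fisher and M. R. Zirnbauer, Nucl. Phys. B **483**, 601 (1997); J. T. Chalker and S. L. Sondhi, Phys. Rev. B **59**, 4999 (1999).

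[6] I. A. Gruzberg, N. Read and S. Sachdev, cond-mat/9612038 and cond-mat/9704032.

[7] D. P. Druist, P. J. Turley, K. D. Maranowski, E. G. Gwinn and A. C. Gossard, Phys. Rev. Lett. **80**, 365 (1998).

[8] C. de C. Chamon and X.-G. Wen, Phys. Rev. B **49**, 8227 (1994).

[9] C. Barnes, B. L. Johnson and G. Kirczenow, Phys. Rev. Lett. **70**, 1159 (1993), and cond-mat/9501138. For a review see F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[10] J. Asch, O. Bourget and A. Joye, arXiv:1906.08181; A. A. Burkov, arXiv:2609.16124.

[11] Z. Xiao, K. Kawabata, X. Luo, T. Ohtsuki and R. Shindou, arXiv:2211.09999.

[12] H. Schanz and U. Smilansky, Phys. Rev. Lett. **84**, 1427 (2000).

[13] H. Kesten, J. Math. Phys. **4**, 960 (1963).

[14] A.-S. Sznitman and M. Zerner, Ann. Probab. **27**, 1851 (1999).

[15] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993). For unitary operators see A. Joye, Lett. Math. Phys. **72**, 51 (2005).

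[16] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge, 2010), Sec. 5.1; F. Spitzer, *Principles of Random Walk*, 2nd ed. (Springer, 1976), Sec. 19.
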